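\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Generalized K\"ahler blow-ups via modular flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of van der Leer Dur\'an's theorem on blow-ups of generalized K\"ahler manifolds. Two algebraic identities show that the bi-Hermitian structure lifts to the generalized complex blow-up. The lifted metric is then made positive by combining the modular flow of the blow-up with the reversed modular flow of the original manifold. The argument has no cases and does not use the two alternative hypotheses of the original theorem. It shows that every compact generalized Poisson submanifold with degenerate conormal bundle has a generalized K\"ahler blow-up, which equals the given structure outside any prescribed neighborhood of the exceptional divisor.
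\end{abstract}

\tableofcontents

\section{Introduction}

A generalized K\"ahler structure has two descriptions. Gates, Hull and Ro\v{c}ek \cite{GHR} found it as a metric $g$ with two compatible complex structures $I_\pm$, and Gualtieri \cite{GK} recast it as a commuting pair $(\J_1,\J_2)$ of generalized complex structures. Hitchin \cite{Hinst} showed that the commutator of $I_+$ and $I_-$ defines a holomorphic Poisson structure, and flows of Poisson vector fields have since been a main source of examples (Hitchin \cite{HdP}; Gualtieri \cite{Branes}).

\medskip
\noindent The blow-up of a K\"ahler manifold along a compact complex submanifold is K\"ahler, and one would like the same to hold in the generalized setting. Cavalcanti and Gualtieri \cite{CG} proved this for a non-degenerate complex point of a four--manifold. In any dimension, Bailey, Cavalcanti and van der Leer Dur\'an \cite{BCD} attached a canonical blow-up $\tilde M$ to a generalized Poisson submanifold $Y\subset (M,\J_1)$, and showed that $\J_1$ lifts to it exactly when the Lie algebras $N^\ast_yY$ are degenerate. For such a $Y$, assumed compact, van der Leer Dur\'an \cite[Theorem 4.5]{vdLD} proved that $\tilde M$ is generalized K\"ahler in two situations:
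\begin{itemize}
\item[i)] the Lie algebras $N_y^\ast Y$ are Abelian;
\item[ii)] $Y$ lies in a compact Poisson divisor $D$ for $I_+$ or $I_-$.
\end{itemize}
His theorem adds that the structure is unchanged outside a neighborhood of the exceptional divisor in situation i), and also in situation ii) when $\mcO_M(D)|_Y$ is trivial, in which case $D$ may be non-compact.

That proof has three steps. First, the blow-ups for $\J_1$, $I_+$ and $I_-$ are identified, using pure spinors, an induction on Taylor coefficients and Malgrange's theorem on ideals of smooth functions. Second, a flow of degenerate bi-Hermitian structures is justified by a computation with connections with torsion; a deformation result of Gualtieri \cite{Ham} in terms of Dirac structures has since made this computation avoidable. Third, a singular potential with a smooth Hamiltonian vector field is constructed in each situation. This is where i) and ii) are needed.

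\medskip
\noindent In this paper we give a simpler proof, which yields existence and locality with neither i) nor ii) assumed (Theorem \ref{main}). It therefore contains every assertion of \cite[Theorem 4.5]{vdLD} and settles the general case left open in \cite[Section 4.1]{vdLD}. The first step is replaced by the remark that $I_\pm$ and Hitchin's Poisson tensor are polynomials in $g$ and the blocks of $\J_1$, so that they lift whenever $\J_1$ does. For the second we use Gualtieri's deformation, and verify the case we need by a few lines of linear algebra. The third is replaced by one formula, (\ref{G}), all of whose ingredients are smooth. We take volume forms on $M$ and $\tilde M$ that agree away from the exceptional divisor, and run the modular flow forwards on $\tilde M$ and backwards on $M$. Away from the divisor the two flows cancel. On its fibers only the first contributes to first order, and its contribution is positive because the anticanonical bundle of $\tilde M$ is positive there.

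The use of the anticanonical bundle to drive such a flow is due to Hitchin and Gualtieri \cite{HdP,Branes}, who treated Fano manifolds. Cavalcanti and Gualtieri \cite[Remark 5.7]{CG} observed that their deformation moves the blown-up point along a vector field, which is the modular one. What we believe to be new is the lifting argument and the cancellation of two modular flows.

\medskip
\noindent\textsl{Organization:} Section \ref{sec:gen} fixes conventions and recalls the bi-Hermitian description and Hitchin's theorem. Section \ref{sec:flow} contains the deformation procedure; its results are known from \cite{HdP,Branes,Ham}, and we prove them in full. In Section \ref{sec:blow} we recall the generalized complex blow-up of \cite{BCD}, lift the bi-Hermitian structure to it and prove the theorem. No result of \cite{vdLD} is used.

\section{Generalized geometry}\label{sec:gen}

\subsection{Generalized complex structures}

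Fix a manifold $M$ with a closed real $3$--form $H$. The bundle $\T M=TM\oplus T^\ast M$ carries the pairing with $\langle X+\xi,X+\xi\rangle=\xi(X)$ and the Courant bracket
\[
\llbracket X+\xi,Z+\eta\rrbracket=[X,Z]+\mcL_X\eta-\iota_Zd\xi-\iota_Z\iota_XH .
\]
A \textsl{Dirac structure} is a maximal isotropic subbundle $L\subset\T M_\C$ such that $\langle\llbracket u,v\rrbracket,w\rangle=0$ for all sections $u,v,w$ of $L$. A \textsl{generalized complex structure} is an endomorphism $\J$ of $\T M$ with $\J^2=-1$ whose $(+i)$--eigenbundle is Dirac.

We view a $2$--form $B$ as the map $X\mapsto\iota_XB$, and similarly for metrics and bivectors. A star on a linear map denotes its transpose. If $B$ is a closed complex $2$--form, then $e^B(X+\xi):=X+\xi+BX$ preserves the pairing and the bracket, and so takes Dirac structures to Dirac structures.

\subsection{Generalized K\"ahler structures}

A \textsl{generalized K\"ahler structure} consists of commuting generalized complex structures $\J_1,\J_2$ for which $\langle\J_1\,\cdot,\J_2\,\cdot\rangle$ is positive definite. We use the following description from \cite{GK}. Given a Riemannian metric $g$, a real $2$--form $b$ and almost complex structures $I_\pm$ with $(+i)$--eigenbundles $T^{1,0}_\pm$, put
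\begin{align}\label{ell}
\ell_\pm:=(1+b\pm g)\,T^{1,0}_\pm,\qquad L_1:=\ell_+\oplus\ell_-,\qquad L_2:=\ell_+\oplus\overline{\ell}_- .
\end{align}
If $L_1$ and $L_2$ are Dirac, they are the $(+i)$--eigenbundles of a generalized K\"ahler structure. Indeed, both $\J_1$ and $\J_2$ are diagonal for the splitting $\T M_\C=\ell_+\oplus\overline\ell_+\oplus\ell_-\oplus\overline\ell_-$, and $\J_2=\pm\J_1$ on the graph of $b\pm g$, where the pairing is $\pm g$. Conversely, each generalized K\"ahler structure comes from a unique tuple $(g,b,I_+,I_-)$, its \textsl{bi-Hermitian data}. The structures $I_\pm$ are then integrable and satisfy $I_\pm^\ast g=-gI_\pm$. Conjugation by $e^{-b}$ reduces to the case $b=0$, and changes $H$ by an exact form.

\begin{thm}[\cite{Hinst}]\label{hitchin}
On a generalized K\"ahler manifold, $Q:=-\frac12[I_+,I_-]g^{-1}$ is a Poisson bivector, and $Q-iI_\pm Q$ is a holomorphic Poisson structure for $I_\pm$.
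\end{thm}

\noindent Note that $I_+Q=QI_+^\ast$, because $I_+$ anticommutes with $[I_+,I_-]$. When $b=0$, it follows from (\ref{ell}) that
\begin{align}\label{blocks}
\J_1=\begin{pmatrix}A&P\\ gPg&-A^\ast\end{pmatrix},\qquad A=\tfrac12(I_++I_-),\qquad P=\tfrac12(I_+-I_-)g^{-1}.
\end{align}
Since $(I_++I_-)(I_+-I_-)=-[I_+,I_-]$, we obtain
\begin{align}\label{key}
I_\pm=A\pm Pg,\qquad Q=2AP .
\end{align}
These identities are standard. What matters for us is that $g^{-1}$ does not occur in them.

\section{Deforming bi-Hermitian structures}\label{sec:flow}

The pull-back of a metric to a blow-up is positive only on a dense open set. We therefore work with the following variant of a notion from \cite{CG,vdLD}.

\begin{defn}
A \textsl{degenerate bi-Hermitian structure} on $(M,H)$ is a tuple of smooth tensors $(g,I_+,I_-,Q)$ such that, on a dense open set, $(g,0,I_+,I_-)$ are the data of a generalized K\"ahler structure and $Q=-\frac12[I_+,I_-]g^{-1}$.
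\end{defn}

\noindent By continuity, $I_\pm$ are then integrable complex structures on all of $M$, and $Q-iI_\pm Q$ is holomorphic Poisson everywhere. The deformations will be given by the following class of forms.

\begin{defn}[\cite{Branes}]
Let $Q$ be a bivector and $I$ an endomorphism of $TM$. A real closed $2$--form $F$ is \textsl{admissible for $I$} if
\[
\Phi_I(F):=FI+I^\ast F+FQF=0 .
\]
\end{defn}

\noindent Expanding, and using $(QF)^\ast=FQ$, we find
\begin{align}\label{sum}
\Phi_I(F+F')=\Phi_I(F)+\Phi_{I+QF}(F').
\end{align}
So if $F$ is admissible for $I$ and $F'$ is admissible for $I+QF$, then $F+F'$ is admissible for $I$.

The next statement is an explicit form of a special case of \cite[Proposition 4.6]{Ham}. Versions for flows appear in \cite[Theorem 3.4]{vdLD} and \cite{GS}.

\begin{thm}\label{gauge}
Let $(g,I_+,I_-,Q)$ be a degenerate bi-Hermitian structure on $(M,H)$ and let $F$ be admissible for $I_+$. Let $g'$ and $b'$ be the symmetric and skew parts of $g+I_-^\ast F$, so that
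\[
g'(v,v)=g(v,v)+F(v,I_-v).
\]
If $g'$ is positive definite, then $(g',b',I_++QF,I_-)$ are the data of a generalized K\"ahler structure on $(M,H)$.
\end{thm}

\begin{proof}
Put $I'_+:=I_++QF$. Admissibility says that $FI'_+=-I_+^\ast F$, whence $(I_+')^2=-1+(I_+Q-QI_+^\ast)F=-1$. The new tuple thus defines smooth bundles $\ell'_\pm,L'_1,L'_2$ by (\ref{ell}), and we must show that $L'_1$ and $L'_2$ are Dirac. By continuity we may work on the dense set where the old tuple is generalized K\"ahler. There we claim that
\begin{align}\label{claim}
L'_1=e^{iF}L_1,\qquad L'_2=e^{-iF}L_2 ,
\end{align}
which suffices because $F$ is closed. The ranks agree, so only the inclusions $\subset$ need proof.

Transposing $g'+b'=g+I_-^\ast F$ gives $b'-g'=-g+FI_-$. Therefore $\ell'_-=e^{iF}\ell_-\subset e^{iF}L_1$ and $\overline{\ell'_-}=e^{-iF}\overline\ell_-\subset e^{-iF}L_2$.

An element of $\ell'_+$ has the form $u=X+gX+I_-^\ast FX$ with $I'_+X=iX$. Set $W:=g^{-1}FX$ and $Z:=X-\frac12I_-W$. Both lie in $T^{1,0}_+$, since
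\begin{align*}
I_+W&=-g^{-1}I_+^\ast FX=g^{-1}FI'_+X=iW,\\
I_+Z&=I_+X-\tfrac12[I_+,I_-]W-\tfrac12I_-I_+W=I'_+X-\tfrac i2I_-W=iZ .
\end{align*}
As $FX=gW$ and $I_-^\ast FX=-gI_-W$, we have
\[
e^{\mp iF}u=X+gX-gI_-W\mp igW=(1+g)\big(Z\mp\tfrac i2W\big)+\tfrac12(1-g)(I_-\pm i)W .
\]
The first summand on the right is in $\ell_+$. The second is in $\ell_-$ for the upper sign and in $\overline\ell_-$ for the lower sign. So $e^{-iF}u\in L_1$ and $e^{iF}u\in L_2$, proving (\ref{claim}).
\end{proof}

\noindent Admissible forms can be produced from volume forms. Let $(M,I)$ be a complex manifold, $Q$ the real part of a holomorphic Poisson structure, and $\mu$ a positive volume form. In a holomorphic chart write $\mu=e^{-u}\mu_0$, with $\mu_0$ Euclidean. The \textsl{Ricci form} of $\mu$ is the closed real $(1,1)$--form
\[
\rho:=2i\partial\bar\partial u .
\]
It is $2i$ times the curvature of $\mu$, viewed as a Hermitian metric on the anticanonical bundle $K_M^{-1}$. The \textsl{modular vector field} \cite{W} of $\mu$ is, with our choice of sign,
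\[
V(f):=-\dv_\mu(Q\,df),
\]
which is a derivation because $Q$ is skew. Let $\varphi_t$ denote its local flow.

\begin{lem}[\cite{HdP,Branes}]\label{flow}
Wherever $\varphi_t$ is defined, the form $F_t:=\int_0^t\varphi_s^\ast\rho\,ds$ is admissible for $I$, and
\[
\varphi_t^\ast Q=Q,\qquad \varphi_t^\ast I=I+QF_t .
\]
\end{lem}

\begin{proof}
Taking the divergence of $Q\,d\{f,h\}=[Q\,df,Q\,dh]$ gives $V\{f,h\}=\{Vf,h\}+\{f,Vh\}$, so the flow preserves $Q$. In a chart we have $V=V_0-Q\,du$, where $V_0$ is the modular vector field of $\mu_0$. If $f$ is holomorphic then so are $Q\,df$ and its Euclidean divergence; hence $V_0^{1,0}$ is holomorphic. For $v=\partial/\partial\bar z^k$ we conclude that
\[
(\mcL_VI)v=-(I+i)[V,v]=2i\,\frac{\partial V^{1,0}}{\partial\bar z^k}=-2i\,Q(\iota_v\bar\partial\partial u)=Q\rho v .
\]
Both sides being real tensors, $\mcL_VI=Q\rho$. Writing $I_t:=\varphi_t^\ast I$ and $\rho_t:=\varphi_t^\ast\rho$, we get $\dot I_t=Q\rho_t$ and so $I_t=I+QF_t$. Finally, $F_t$ is closed, $F_0=0$, and
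\[
\tfrac{d}{dt}\Phi_I(F_t)=\rho_tI_t+I_t^\ast\rho_t=0,
\]
since $\rho_t$ has type $(1,1)$ for $I_t$.
\end{proof}

\section{Blowing up}\label{sec:blow}

\subsection{The generalized complex blow-up}

We recall from \cite[Section 3]{BCD} the notions that occur in the statement of the theorem. A closed submanifold $Y$ of a generalized complex manifold $(M,H,\J)$ is \textsl{generalized Poisson} if $\J N^\ast Y=N^\ast Y$. Its normal bundle is then complex, say of rank $l\geq1$. The block $P:T^\ast M\to TM$ of $\J$ is a Poisson structure, and the rule $[d_yf,d_yh]:=d_y\{f,h\}_P$, for $f,h$ vanishing on $Y$, makes each $N^\ast_yY$ a complex Lie algebra. One calls $N^\ast Y$ \textsl{degenerate} if
\[
\alpha[\beta,\gamma]+\beta[\gamma,\alpha]+\gamma[\alpha,\beta]=0\quad\text{in }\operatorname{Sym}^2_\C N_y^\ast Y
\]
for all $y\in Y$ and $\alpha,\beta,\gamma\in N^\ast_yY$.

The \textsl{blow-up of $Y$ with respect to $\J$} is a proper smooth map $\pi:\tilde M\to M$, canonically attached to $\J$ and unaffected by $B$--field transformations. Its exceptional divisor is $E:=\pi^{-1}(Y)=\mbP(NY)$, and we use $\pi$ to identify $\tilde M\setminus E$ with $M\setminus Y$. Over suitable charts in $\C^l\times\R^m$, in which $Y=\{0\}\times\R^m$, the map $\pi$ is the usual blow-up of $0\in\C^l$ times the identity of $\R^m$. In particular, at a point $e$ of the fiber $E_y:=\mbP(N_yY)$,
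\begin{align}\label{dpi}
\ker d_e\pi=T_eE_y,\qquad d_e\pi(T_eE)=T_yY,\qquad d_e\pi(T_e\tilde M)/T_yY=e\subset N_yY .
\end{align}

\begin{thm}[{\cite[Theorem 3.11]{BCD}}]\label{bcd}
The structure $\J$ on $\tilde M\setminus E$ extends to a generalized complex structure on $(\tilde M,\pi^\ast H)$ if and only if $N^\ast Y$ is degenerate.
\end{thm}

\noindent This result, which is also the starting point of \cite{vdLD}, concerns a single generalized complex structure and involves no metric. In the charts that define $\tilde M$ it reduces to Polishchuk's observation \cite{P} that, for a holomorphic Poisson bracket, degeneracy removes the pole from
\[
\{z^j/z^1,z^k/z^1\}=(z^1)^{-3}\big(z^1\{z^j,z^k\}+z^j\{z^k,z^1\}+z^k\{z^1,z^j\}\big).
\]

\subsection{Lifting the bi-Hermitian data}

In this subsection $(M,H,\J_1,\J_2)$ is generalized K\"ahler with $b=0$, the submanifold $Y$ is compact and generalized Poisson for $\J_1$ with degenerate conormal bundle, and $\tilde M$ is the blow-up with respect to $\J_1$. We write $\tilde g:=\pi^\ast g$.

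\begin{lem}\label{lift}
The tensors $I_\pm$ and $Q$ extend smoothly over $E$, giving a degenerate bi-Hermitian structure $(\tilde g,\tilde I_+,\tilde I_-,\tilde Q)$ on $(\tilde M,\pi^\ast H)$. The map $\pi:(\tilde M,\tilde I_\pm)\to(M,I_\pm)$ is holomorphic, and $\tilde I_+=\tilde I_-$ on $\ker d\pi$.
\end{lem}

\begin{proof}
By Theorem \ref{bcd} the blocks $A,P$ of $\J_1$ have smooth extensions $\tilde A,\tilde P$. By (\ref{key}), the required extensions are $\tilde I_\pm:=\tilde A\pm\tilde P\tilde g$ and $\tilde Q:=2\tilde A\tilde P$. The map $\pi$ is holomorphic by continuity, and $\tilde I_+-\tilde I_-=2\tilde P\tilde g$ vanishes on $\ker d\pi$.
\end{proof}

\noindent From now on we regard $M$ and $\tilde M$ as complex manifolds by means of $I_+$ and $\tilde I_+$. The following is the usual patching argument for a fiberwise positive line bundle.

\begin{lem}\label{vol}
Let $\mu$ be a positive volume form on $M$ and $U$ an open neighborhood of $Y$. There are a compact set $C$ with $Y\subset C\subset U$ and a positive volume form $\tilde\mu$ on $\tilde M$, equal to $\pi^\ast\mu$ outside $\pi^{-1}(C)$, whose Ricci form satisfies $\tilde\rho(v,\tilde I_+v)>0$ for all nonzero $v\in\ker d\pi$.
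\end{lem}

\begin{proof}
If $\xi\in N^\ast Y$ then $\J_1\xi=P\xi-A^\ast\xi$ lies in $N^\ast Y$, so $P\xi=0$ and $I_+^\ast\xi=A^\ast\xi-gP\xi=-\J_1\xi$. Thus $Y$ is a complex submanifold, and $I_+$ and $\J_1$ define the same complex lines in $NY$.

Fix $y\in Y$. Since $\pi$ is holomorphic, (\ref{dpi}) shows that $E_y$ is a complex submanifold and that $d\pi$ induces a holomorphic bundle map from $T\tilde M|_{E_y}$ to the trivial bundle with fiber $N_yY$, with kernel $TE|_{E_y}$ and with image $e$ over the point $e$. Hence the identification $E_y=\mbP(N_yY)$ is holomorphic, and along $E_y$ we have $T\tilde M/TE\cong\mcO(-1)$, while $TE/TE_y\cong T_yY$ is trivial. Therefore
\[
K_{\tilde M}^{-1}|_{E_y}\cong\mcO(l)\otimes\mcO(-1)=\mcO(l-1).
\]
Extend the Fubini--Study metric of this bundle to a metric on $K^{-1}_{\tilde M}$, that is, to a positive volume form $\mu_y$ on $\tilde M$. Its Ricci form $\rho_y$ is positive on $E_y$ (an empty condition if $l=1$). As the fibers are compact, it is positive on all fibers of $E$ over some open neighborhood $U_y\Subset U$ of $y$.

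Cover $Y$ by $U_{y_1},\ldots,U_{y_k}$, and let $\chi_0,\ldots,\chi_k$ be a partition of unity on $M$ subordinate to $M\setminus Y,U_{y_1},\ldots,U_{y_k}$. Define
\[
\tilde\mu:=(\pi^\ast\mu)^{\chi_0\circ\pi}\prod_{j\geq1}\mu_{y_j}^{\chi_j\circ\pi},\qquad C:=\bigcup_{j\geq1}\operatorname{supp}\chi_j .
\]
This is a smooth positive volume form, since $\chi_0$ vanishes near $Y$. The exponents are constant on each $E_y$, so $\tilde\rho|_{E_y}=\sum_{j\geq1}\chi_j(y)\rho_{y_j}|_{E_y}$ is positive.
\end{proof}

\subsection{Combining two modular flows}

\begin{thm}\label{main}
Let $(M,H,\J_1,\J_2)$ be a generalized K\"ahler manifold, not necessarily compact. Let $Y\subset M$ be a compact submanifold which is generalized Poisson for $\J_1$ and has degenerate conormal bundle, and let $\pi:\tilde M\to M$ be its blow-up with respect to $\J_1$. Then for every neighborhood of the exceptional divisor there is a generalized K\"ahler structure on $(\tilde M,\pi^\ast H)$ that equals $(\J_1,\J_2)$ outside this neighborhood.
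\end{thm}

\begin{proof}
We may assume $b=0$, by conjugating with $e^{-b}$ now and with $e^{\pi^\ast b}$ at the end. Since $\pi$ is proper, the given neighborhood contains $\pi^{-1}(U)$ for a relatively compact open set $U\supset Y$. Choose $\mu$, $\tilde\mu$ and $C$ as in Lemma \ref{vol}. Apply Lemma \ref{flow} to $(M,I_+,Q,\mu)$ and to $(\tilde M,\tilde I_+,\tilde Q,\tilde\mu)$, obtaining $\rho,\varphi_t,F_t$ and $\tilde\rho,\tilde\varphi_t,\tilde F_t$. For small $t\geq 0$ the closed form
\begin{align}\label{G}
G_t:=\tilde F_t+\tilde\varphi_t^\ast\,\pi^\ast F_{-t}
\end{align}
is defined on a neighborhood of the compact set $\pi^{-1}(\overline U)$. We will apply Theorem \ref{gauge} to it.

\smallskip
\noindent\textsl{Admissibility.} The form $F_{-t}$ is admissible for $I_+$. So $\pi^\ast F_{-t}$ is admissible for $\tilde I_+$ off $E$, and by continuity on $E$ as well. As $\tilde\varphi_t$ preserves $\tilde Q$, the second term of (\ref{G}) is admissible for $\tilde\varphi_t^\ast\tilde I_+=\tilde I_++\tilde Q\tilde F_t$. The first is admissible for $\tilde I_+$. By (\ref{sum}), $G_t$ is admissible for $\tilde I_+$.

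\smallskip
\noindent\textsl{Support.} Let $C'\subset U$ be a compact neighborhood of $C$. For small $t$, no trajectory $\varphi_s(x)$ with $x\in U\setminus C'$ and $0\leq s\leq t$ meets $C$. Outside $C$ the two volume forms agree, hence so do their Ricci forms and their modular vector fields. On $U\setminus C'$ we thus have
\[
G_t=\int_0^t\varphi_s^\ast\rho\,ds+\int_0^{-t}\varphi_{t+s}^\ast\rho\,ds=0 .
\]
So $G_t|_{\pi^{-1}(U)}$ extends by zero to an admissible form on $\tilde M$, supported in $\pi^{-1}(C')$.

\smallskip
\noindent\textsl{Positivity.} We have $G_0=0$ and $\frac{d}{dt}\big|_{t=0}G_t=\tilde\rho-\pi^\ast\rho$. Consequently
\[
g_t(v,v):=\tilde g(v,v)+G_t(v,\tilde I_-v)=\tilde g(v,v)+t\,h_t(v),
\]
where $h_t(v)$ is continuous in $(t,v)$ and $h_0(v)=(\tilde\rho-\pi^\ast\rho)(v,\tilde I_-v)$. If $v\neq0$ and $\tilde g(v,v)=0$, then $v\in\ker d\pi$, and Lemmas \ref{lift} and \ref{vol} give
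\begin{align}\label{pos}
h_0(v)=\tilde\rho(v,\tilde I_+v)>0 .
\end{align}
It follows that $g_t$ is positive definite for all small $t>0$. If not, there are $t_j\searrow0$ and vectors $v_j$, of length one for an auxiliary metric, with $g_{t_j}(v_j,v_j)\leq0$. They lie over the compact set $\pi^{-1}(C')$, so we may assume $v_j\to v$. Since $\tilde g\geq0$, we get $\tilde g(v,v)=0$ and $h_0(v)\leq0$, contradicting (\ref{pos}).

\smallskip
\noindent For small $t>0$, Theorem \ref{gauge} with $F=G_t$ now turns the structure of Lemma \ref{lift} into a generalized K\"ahler structure on $(\tilde M,\pi^\ast H)$. It equals the original one outside $\pi^{-1}(C')$, where $G_t=0$.
\end{proof}

\begin{rem}
$i)$: By (\ref{claim}), the first structure of the new pair has $(+i)$--eigenbundle $e^{iG_t}\tilde L_1$, where $\tilde L_1$ belongs to the lift of $\J_1$. As in \cite{CG,vdLD}, it is a small deformation of that lift, to which it converges as $t\to0$.

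\noindent $ii)$: If $Q=0$, both flows are trivial and $G_t=t(\tilde\rho-\pi^\ast\rho)$. On a K\"ahler manifold this is the classical construction of a K\"ahler form on the blow-up.

\noindent $iii)$: The modular vector field of $M$ need not lift to $\tilde M$. For the Poisson structure $z^1\partial_{z^1}\wedge\partial_{z^2}$ on $\C^2$ with the Euclidean volume it is $\operatorname{Re}\partial_{z^2}$, which acquires a pole when the origin is blown up. So one cannot simply flow along the difference of the two modular vector fields. Formula (\ref{G}) pulls back only the form $F_{-t}$ and never the vector field, and this is why no Poisson divisor is needed.
\end{rem}

\end{document}
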